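\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\br}[1]{\langle #1 \rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Sharp magnetic resolvent estimates]{Sharp resolvent estimates for the magnetic Schr\"odinger operator with unbounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For magnetic Schr\"odinger operators with large bounded potentials of long or short range, the weighted resolvent is known to decay like $\lambda^{-1/2}$ at high energy $\lambda$. We prove this decay for unbounded potentials, in the endpoint Agmon--H\"ormander spaces and in every dimension $n\ge2$. The suprema over spheres of the magnetic and electric potentials need only be locally $L^2$ and $L^1$ functions of the radius, respectively. The constant is $e^{CM^2}$, where $M$ is the size of the short range magnetic potential. Counterexamples show that both the exponent in $L^2$ and the growth $e^{CM^2}$ are optimal. Under a further condition on the long range potentials, the estimate extends to all positive energies.
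\end{abstract}

\maketitle

\section{Introduction}

High frequency resolvent bounds are a basic tool in scattering theory and in the study of smoothing and local energy decay. The model is the estimate of Agmon and H\"ormander \cite{Ag,AH},
\begin{equation}\label{free}
\norm{\p^\alpha(-\Delta-\lambda\pm i\eps)^{-1}f}_{B^*}\le C\lambda^{\frac{|\alpha|-1}{2}}\norm{f}_B,
\end{equation}
for $\lambda\ge1$, $0<\eps\le1$ and $|\alpha|\le1$. Here
\[
\norm{f}_B=\sum_{j\ge0}2^{j/2}\norm{f}_{L^2(X_j)},\qquad \norm{u}_{B^*}=\sup_{j\ge0}2^{-j/2}\norm{u}_{L^2(X_j)},
\]
with $X_0=\{|x|<1\}$ and $X_j=\{2^{j-1}\le|x|<2^j\}$. If $\delta>1/2$ and $L^2_\delta=\br{x}^{-\delta}L^2$, where $\br{x}=(1+|x|^2)^{1/2}$, then $L^2_\delta\subset B$ and $B^*\subset L^2_{-\delta}$. Thus \eqref{free} is the endpoint form of the usual weighted estimate.

We study the corresponding bound for the operator
\[
H=-\Delta+W\cdot D+D\cdot W+V,\qquad D=-i\nabla,
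\]
in $\mR^n$, $n\ge2$. The potentials $W:\mR^n\to\mR^n$ and $V:\mR^n\to\mR$ are sums of long and short range parts, $W=W^L+W^S$ and $V=V^L+V^S$, and $D\cdot W$ means $u\mapsto D\cdot(Wu)$.

A large magnetic potential is not a small perturbation at any energy. Weighted estimates were obtained in \cite{EGS,Go,CCV} under continuity assumptions on $W$. For $n\ge3$, Vodev \cite{Vo} required only that $V^L$ be bounded and that, for some $\sigma>0$,
\begin{equation}\label{old}
|W^S|+|V^S|+|\p_rW^L|+(\p_rV^L)_+\le C\br{x}^{-1-\sigma},\qquad |W^L|\le C\br{x}^{-\sigma},
\end{equation}
where $r=|x|$. He suggested that this class of magnetic potentials is probably optimal. Mero\~no, Potenciano-Machado and Salo \cite[Theorem 1.1]{MPS} covered all $n\ge2$, with $|\nabla W^L|+|\nabla V^L|$ in place of the radial derivatives. More recently Larra\'in-Hubach, Shapiro and Vodev \cite{LSV1,LSV2} proved the weighted estimate at all positive energies for $n\ge3$, when \eqref{old} holds with $W^L=V^L=0$. Their Carleman estimate does not cover magnetic potentials in the plane.

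In all these results $W$ is bounded. Singular potentials are allowed in \cite{BVZ,Da}, under conditions on the magnetic field and hence on derivatives of $W$. They are also allowed in the limiting absorption principle of \cite{IS}, which concerns compact intervals of energies. On the line, where $W$ can be gauged away, one may take $W^S\in L^1\cap L^2$ and $V^S$ a finite measure \cite{LS}.

Our aim is to find how much local integrability the high frequency estimate requires when $n\ge2$. As in \cite{BRV}, we measure a function $F$ by its radial majorant
\[
F^\sharp(r)=\operatorname*{ess\,sup}_{|\omega|=1}|F(r\omega)|.
\]
Let $\mu:[0,\infty)\to[0,1]$ be nonincreasing with $\int_0^\infty\mu\le1$, and let $M,N\ge1$. We assume that
\begin{equation}\label{long}
\begin{gathered}
|W^L|+|V^L|\le N,\qquad |W^L|^2\le N^2\br{r}\mu(r),\\
|\p_rW^L|\le N\mu(r),\qquad \p_rV^L\le N\mu(r),
\end{gathered}
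\end{equation}
the derivatives being taken in $\mathcal D'(\mR^n\setminus\{0\})$, and that for all $r\ge0$
\begin{equation}\label{short}
\norm{(W^S)^\sharp}_{L^2(r,r+1)}\le M\mu(r),\qquad \norm{(V^S)^\sharp}_{L^1(r,r+1)}\le N\mu(r).
\end{equation}
Then $H$ is self-adjoint with form domain $H^1$ (see Section \ref{sec:shift}), so $R(z)=(H-z)^{-1}$ maps $H^{-1}$ to $H^1$ for $z\notin\mR$. The following is our main result.

\begin{Theorem}\label{thm1}
Let $n\ge2$ and assume \eqref{long}--\eqref{short}. There is a constant $C$, depending only on $n$, such that
\begin{equation}\label{main}
\norm{\p^{\alpha_1}R(z)\p^{\alpha_2}f}_{B^*}\le e^{CM^2}\lambda^{\frac{|\alpha_1|+|\alpha_2|-1}{2}}\norm{f}_B
\end{equation}
for all $f\in B$ and $|\alpha_1|,|\alpha_2|\le1$, provided that $\lambda=\Re z\ge C(M^8+N^4)$ and $0<|\Im z|\le1$.
\end{Theorem}

Condition \eqref{old} implies \eqref{long}--\eqref{short} with $\mu=c\br{r}^{-1-\sigma}$, so the theorem contains the estimates of \cite{Vo} and \cite{MPS}. It also admits potentials of size $|W|\sim\big||x|-1\big|^{-s}$ and $|V|\sim\big||x|-1\big|^{-2s}$ near the unit sphere for any $s<1/2$, and potentials that are unbounded on every open set. No smallness is assumed, and any monotone integrable rate of decay is allowed.

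The theorem applies to $(D+W)^2+V$ as well, since adding $|W|^2$ to $V$ only changes $N$. If $W$, $\nabla\cdot W$ and $V$ are bounded, the equation and interior elliptic estimates on unit balls give in addition $\norm{\p^\alpha R(z)f}_{B^*}\le C(V,W)\lambda^{1/2}\norm{f}_B$ for $|\alpha|=2$.

The restriction to high energies can be removed under a further condition at infinity. Write $\hat x=x/|x|$ and $a=\hat x\cdot W^L$.

\begin{Theorem}\label{thm2}
Let $n\ge2$ and assume \eqref{long}--\eqref{short}. Suppose also that $V^L\to0$ and $|x|a^2\to0$ as $|x|\to\infty$. Then for every $\lambda_1>0$, estimate \eqref{main} holds for all $\lambda\ge\lambda_1$, with $e^{CM^2}$ replaced by a constant $C(n,\lambda_1,V,W)$.
\end{Theorem}

This extends the estimate of \cite{LSV1} in $\mR^n$ to unbounded and long range potentials and to $n=2$. By Stone's formula, the positive spectrum of $H$ is then purely absolutely continuous. For the long range potentials of \cite{MPS}, the condition on $a$ can be dropped (Remark \ref{gauge}).

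Our last theorem shows that Theorem \ref{thm1} is sharp in two respects. Put
\[
\mathcal N(\lambda)=\lambda^{1/2}\sup_{0<\eps\le1}\norm{1_{\{|x|<3\}}R(\lambda+i\eps)1_{\{|x|<3\}}}_{L^2\to L^2}.
\]

\begin{Theorem}\label{thm3}
Let $n\ge2$, $V=0$ and $Q\ge1$.
\begin{enumerate}
\item[(a)] There is $W$ supported in $\{1\le|x|\le2\}$, with $|W|\le C_Q(|x|-1)^{-1/2}$ there, such that $H$ is self-adjoint with form domain $H^1$ and $\limsup_{\lambda\to\infty}\lambda^{-Q}\mathcal N(\lambda)=\infty$.
\item[(b)] For every large $M$ there are arbitrarily large $\lambda$ for which some $W\in C_c^\infty(\{1<|x|<2\})$ with $\norm{W^\sharp}_{L^2}\le M$ has $\mathcal N(\lambda)\ge e^{cM^2}$. Here $c=c(n)>0$.
\item[(c)] If $n\ge3$, there is a bounded, compactly supported $W$ such that $\limsup_{\lambda\to\infty}\mathcal N(\lambda)\ge Q$.
\end{enumerate}
\end{Theorem}

By (a), the space $L^2$ in \eqref{short} cannot be replaced by $L^p$ with $p<2$, or even by $L^{2,\infty}$. This concerns conditions on $W^\sharp$; we make no claim of optimality for isolated singularities. By (b), the growth of the constant in \eqref{main} is optimal. Part (c) clarifies a point in \cite{MPS}. Theorem 1.1 there is stated with a constant $C(n,\delta)$, whereas its proof gives a constant depending on the potentials, and (c) shows that this dependence is necessary. If $W^S$ is continuous and \eqref{old} holds, one can move a $C_c^\infty$ approximation of $W^S$ into $W^L$ and take $M=1$. In that case the constant in \eqref{main} does depend only on $n$.

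The general scheme of the proof comes from \cite{Vo,MPS}. A positive commutator argument, as in \cite{RT}, gives a Carleman estimate for the long range operator. This is shifted to $H^{-1}$ with an elliptic resolvent, and the short range terms are then absorbed. The new ingredient is the Carleman weight. It depends on the energy and on the singularities of the potential, and it is found by solving a second order nonlinear differential equation. Weights defined by a Riccati equation with prescribed right hand side were used earlier by Datchev and de Hoop \cite{DdH} and by Shapiro \cite{Sh}. The counterexamples adapt the construction of von Neumann and Wigner \cite{vNW} to a turning point.

Section \ref{sec:comm} contains a commutator estimate for general weights, and Section \ref{sec:long} the choice of weight. The shift to $H^{-1}$ is carried out in Section \ref{sec:shift}. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec:high}, \ref{sec:all} and \ref{sec:sharp}.

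\section{The commutator estimate}\label{sec:comm}

We denote the inner product and norm of $L^2(\mR^n)$ by $(\cdot,\cdot)$ and $\norm{\cdot}$, and we identify functions of $r$ with radial functions. Constants $c,C>0$ depend only on $n$ unless we say otherwise. Fix a smooth $\zeta:\mR\to[0,1]$ with $\zeta=1$ on $(-\infty,1/2]$ and $\zeta=0$ on $[1,\infty)$. Let
\[
P_0=-\Delta+W^L\cdot D+D\cdot W^L,\qquad P=P_0+V^L,\qquad T=\p_r+\frac{n-1}{2r}.
\]
Both $P_0$ and $P$ are self-adjoint on $\mathcal D(P)=\{v\in H^1:Pv\in L^2\}$.

We call $w$ a \emph{multiplier} if it is a smooth odd function on $\mR$, bounded together with all its derivatives, and $w'$ is positive and nonincreasing on $[0,\infty)$. Then $w/r$ is smooth on $\mR^n$ and $w/r\ge w'$. The superscript $\perp$ denotes the component of a vector orthogonal to $\hat x$.

\begin{Lemma}\label{virial}
Let $w$ be a multiplier, $v\in\mathcal D(P)$ and $J=\Im(\bar v\nabla v)$. Then
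\begin{multline}\label{vir}
2\Re(P_0v,wTv)=\int\Big[w'|\nabla v|^2+2\Big(\frac wr-w'\Big)\big(|\nabla^\perp v|^2+W^L\cdot J^\perp\big)\\
-2w\,\p_rW^L\cdot J-\frac{n-1}2\Delta\Big(\frac wr\Big)|v|^2\Big].
\end{multline}
\end{Lemma}

\begin{proof}
Let $q$ be the form of $P_0$, so that $q(v,v)=\int(|\nabla v|^2+2W^L\cdot J)$. Write $wT=X\cdot\nabla+h$ with $X=w\hat x$ and $h=(n-1)w/(2r)$. Then
\[
(\nabla X)\xi=w'\xi+(w/r-w')\xi^\perp,\qquad \nabla\cdot X=w'+2h.
\]
First let $v\in C_c^\infty$. The quantity $2\Re q(v,wTv)$ is the first variation of $q(v,v)$ in the direction $wTv$. The variation of $\int|\nabla v|^2$ is
\[
\int\big[2(\nabla X)\nabla v\cdot\nabla\bar v-w'|\nabla v|^2-(\Delta h)|v|^2\big].
\]
The variation of $J$ is $(X\cdot\nabla)J+(\nabla X)J+2hJ$, so that of $2\int W^L\cdot J$ is
\[
2\int\big[-w\p_rW^L-w'W^L+(\nabla X)W^L\big]\cdot J.
\]
The origin does not contribute to the integration by parts, since $X=O(r)$ and $W^L$ is bounded. Hence $2\Re q(v,wTv)$ equals the right hand side of \eqref{vir}.

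To pass to $\mathcal D(P)$ we use the group argument known from the virial theorem, cf.\ \cite{ABG}. Let $A=wT+w'/2=X\cdot\nabla+\frac12\nabla\cdot X$. By the above computation and polarization, the form $q_1(v_1,v_2)=q(v_1,Av_2)+q(Av_1,v_2)$ extends continuously from $C_c^\infty$ to $H^1$. If $\Phi_t$ is the flow of $X$, the group $e^{tA}v=(\det\nabla\Phi_t)^{1/2}v\circ\Phi_t$ preserves $C_c^\infty$ and is strongly continuous on $H^1$. Therefore
\[
q(v,e^{tA}v)-q(e^{-tA}v,v)=\int_0^tq_1(e^{(s-t)A}v,e^{sA}v)\,ds
\]
for $v\in C_c^\infty$, and by density for $v\in H^1$. If $v\in\mathcal D(P)$, the real part of the left hand side is $\Re(P_0v,e^{tA}v-e^{-tA}v)$. Since $v\in H^1$, we may divide by $t$ and let $t\to0$ to get $2\Re(P_0v,Av)=q_1(v,v)$. It remains to subtract $\Re(P_0v,w'v)=\Re q(v,w'v)$, which is continuous on $H^1$.
\end{proof}

We next insert an exponential weight.

\begin{Lemma}\label{carleman}
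Let $w$ be a multiplier with $\mu/w'$ bounded. Let $y\in C^2([0,\infty))$ be nonnegative and integrable, with $y,y',y''$ bounded. Put $\phi(r)=\int_0^ry$ and $Y=y^2-y'$. If $U\in\mathcal D(P)$, $v=e^\phi U$ and $\lambda=\Re z$, then
\begin{multline}\label{carl}
\int\Big[\frac{w'}2|\nabla v|^2+2wy|Tv|^2+\big(\lambda w'+(wY)'-\mathcal E\big)|v|^2\Big]\\
\le2\int\big(e^\phi|(P-z)U|+|\Im z||v|\big)|wTv|,
\end{multline}
where
\begin{multline*}
\mathcal E=\frac{n-1}2\Big|\Delta\Big(\frac wr\Big)\Big|+w'|V^L|+Nw\mu+\frac{2N^2w^2\mu^2}{w'}\\
+\frac12\Big(\frac wr-w'\Big)|W^L|^2+2wya^2.
\end{multline*}
\end{Lemma}

\begin{proof}
Suppose first that $y=0$ near $0$. Then $v\in\mathcal D(P)$ and
\[
e^\phi(P-z)U=(P_0+V^L-z-Y+2yT+2iya)v.
\]
We apply $2\Re(\,\cdot\,,wTv)$ to this identity. For real $G$ one has $2\Re(Gv,wTv)=-\int\p_r(wG)|v|^2$. Thus $-\lambda-Y$ contributes $\int(\lambda w'+(wY)')|v|^2$, and $V^L$ contributes at least $-\int(w'|V^L|+Nw\mu)|v|^2$. The latter bound holds for $v\in C_c^\infty$ by \eqref{long}, and for $v\in H^1$ by density. The last two terms contribute at least
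\[
\int\big(4wy|Tv|^2-4wy|a||v||Tv|\big)\ge\int\big(2wy|Tv|^2-2wya^2|v|^2\big).
\]
For $P_0$ we use Lemma \ref{virial} and the inequalities
\begin{gather*}
|\nabla^\perp v|^2+W^L\cdot J^\perp\ge-\tfrac14|W^L|^2|v|^2,\\
2w|\p_rW^L||J|\le\frac{w'}2|\nabla v|^2+\frac{2N^2w^2\mu^2}{w'}|v|^2.
\end{gather*}
This gives \eqref{carl}.

In general, apply the result to $y_\eps=(1-\zeta(r/\eps))y$, and let $Y_\eps$ and $v_\eps$ be the corresponding functions. Since $w=O(r)$, we have $(wY_\eps)'=O(1+1/r)$ uniformly in $\eps$. All integrands are therefore bounded by a fixed multiple of
\[
|(P-z)U|^2+|\nabla U|^2+(1+1/r)|U|^2.
\]
This function is integrable, because $(n-1)\int|U|^2/r\le2\norm{U}\norm{\nabla U}$ and $n\ge2$. We conclude by dominated convergence.
\end{proof}

The last step permits $y(0)>0$ even when $n=2$. We also record the formula
\begin{equation}\label{lap}
\Delta(w/r)=w''/r+(n-3)(w'/r^2-w/r^3).
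\end{equation}

\section{The long range estimate with an adapted weight}\label{sec:long}

We first replace $\mu$ by a smooth function. Let $m$ be the convolution on $\mR$ of $\mu(|r|)+\br{r}^{-2}$ with $\sech(r/4)$, normalized so that $\int_0^\infty m=1/2$. Then $m$ is even, nonincreasing on $[0,\infty)$, and bounded together with all its derivatives. Moreover
\begin{equation}\label{m}
|m'|\le m/4,\qquad |m''|\le m,\qquad c\big(\mu(|r|)+\br{r}^{-2}\big)\le m\le1.
\end{equation}
In the next estimate, $\beta$ should be thought of as the square of the majorant of $W^S$, averaged over a wavelength.

\begin{Proposition}\label{longest}
There are constants $C_0,C_1$ with the following property. Let $L\ge1$ and $k\ge C_0(L^4+N^2)$. Let $\beta\ge0$ be a locally Lipschitz function on $\mR$ with
\begin{equation}\label{beta}
|\beta'|\le2k\beta,\qquad \int_r^{r+1}\beta\le L^2m(r)^2\quad(r\in\mR).
\end{equation}
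Then there are locally Lipschitz radial weights $\rho_1,\rho_2$, with $\rho_1$ bounded and $|\rho_j'|\le10k\rho_j$, such that
\begin{equation}\label{rho}
m^{1/2}\le\rho_1\le k\rho_2,\qquad \beta^{1/2}\rho_2\le C_1\rho_1,\qquad \rho_2\le e^{CL^2}m^{-1/2},
\end{equation}
and such that for $\Re z=k^2$ and $U\in\mathcal D(P)$,
\begin{equation}\label{LR}
(40k)^2\norm{\rho_1U}^2\le\norm{\rho_2(P-z)U}^2+e^{CL^2}|\Im z|\norm{U}\big(\norm{\nabla U}+k\norm{U}\big).
\end{equation}
\end{Proposition}

\begin{Remark}
The weight is chosen for the following reason. A magnetic potential of size $\beta^{1/2}$ produces a term of size $k\beta^{1/2}|v||wTv|$ on the right of \eqref{carl}. The left hand side controls it if, roughly, $y(Y'+k^2m)\ge k^2\beta$. We treat this as an equation for $y$. Since $\int yY'=\int(y')^2\ge0$ for decaying $y$, a solution should satisfy $\int my\le\int\beta$. Thus only the integral of $\beta$ affects the size of $\phi$. The next lemma makes this precise. The extra term $ky$ in \eqref{ode} serves to localize the argument.
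\end{Remark}

\begin{Lemma}\label{odelemma}
Assume \eqref{beta}, with $L\ge1$ and $k/L^4$ sufficiently large. There is a nonnegative $y\in C^2(\mR)$, with $y,y',y''$ bounded, such that $Y=y^2-y'$ satisfies
\begin{equation}\label{ode}
Y'+ky=k^2\,\frac{\beta-my}{y+m}.
\end{equation}
Furthermore,
\begin{gather}
\int_\mR y\le CL^2,\qquad y\le CLk^{3/4}m\le km,\label{y1}\\
|Y|\le4k(y+m),\qquad|y'|\le5k(y+m),\qquad\beta\le Ckm(y+m).\label{y2}
\end{gather}
\end{Lemma}

\begin{proof}
We use the following case of Nagumo's theorem on lower and upper solutions (see \cite[Chapter II]{DH}). Let $I$ be a compact interval and let $F(r,y,p)$ be continuous on $I\times[0,y_+]\times\mR$, with $F=O(1+|p|)$ and $F(r,0,0)\le0\le F(r,y_+,0)$. Then $y''=F(r,y,y')$ has a $C^2$ solution with $0\le y\le y_+$ that vanishes on $\p I$.

Equation \eqref{ode} has this form with $F=2yp+ky-k^2(\beta-my)/(y+m)$. We take $I=[-j,j]$ and $y_+=1+\max_I\beta/m$, and extend the solution by zero. Multiply \eqref{ode} by $\chi y$, where $\chi>0$ is smooth, and integrate over $I$. Since $y(\beta-my)/(y+m)\le\beta+m^2-my$, we obtain
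\begin{equation}\label{energy}
\int\chi\big((y')^2+ky^2+k^2my\big)\le k^2\int\chi(\beta+m^2)+\frac12\int\chi''y^2+\frac23\int\chi'y^3.
\end{equation}
The choice $\chi=1$ gives
\[
\sup y^2\le k^{-1/2}\int\big((y')^2+ky^2\big)\le CL^2k^{3/2},
\]
so $y\le k/4$ if $k/L^4$ is large. Next take $\chi=\sech(\,\cdot-r)$. Then $|\chi'|,|\chi''|\le\chi$, so the last two terms in \eqref{energy} add up to at most $\frac k2\int\chi y^2$. As $m(s)\le e^{|s-r|/4}m(r)$, it follows from \eqref{beta} that
\begin{equation}\label{local}
\int_r^{r+1}\big((y')^2+ky^2+k^2my\big)\le Ck^2L^2m(r)^2.
\end{equation}
Hence $\int_r^{r+1}y\le CL^2m(r)$ and $y(r)^2\le\int_r^{r+1}(y^2+2|yy'|)\le CL^2k^{3/2}m(r)^2$. This proves \eqref{y1}, uniformly in $j$. By \eqref{local} and the equation, the solutions are bounded in $H^2$ on each fixed interval as $j\to\infty$. A subsequence converges in $C^1_{\mathrm{loc}}$ to a solution on $\mR$ that satisfies \eqref{y1}.

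To prove \eqref{y2}, note that $Y'\ge-2k^2m$ by \eqref{ode} and \eqref{y1}. Fix $r$. On $[r-1/k,r]$ we have $y'\ge-Y\ge-Y(r)-4km(r)$. Integrating and using $y\ge0$ gives $-Y(r)\le ky(r)+4km(r)$. On $[r,r+1/k]$ we have
\[
y'-ky\le-Y\le-Y(r)+4km(r).
\]
Multiplying by $e^{-k(s-r)}$ and integrating in $s$ gives $Y(r)\le2ky(r)+4km(r)$. The bounds for $Y$ and $y'$ follow.

Integration of \eqref{ode} over $[r,r+1/k]$ now shows that $\int_r^{r+1/k}\beta/(y+m)\le Cm(r)$. The function $G=\beta/(y+m)$ satisfies $|G'|\le8kG$, so $G\le Ckm$. Finally, $y''$ is bounded by the equation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{longest}]
We apply Lemma \ref{carleman} with $y$ from Lemma \ref{odelemma} and $w(r)=\int_0^rm$. Note that $w\le1/2$ and $w/r\le C\br{r}^{-1}$. We have $|\Delta(w/r)|\le Cm$: for $r\ge1$ use \eqref{lap}, and for $r\le1$ use $w/r=\int_0^1m(tr)\,dt$. Thus
\[
\mathcal E\le CN^2(m+y)\le CN^2km.
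\]
By \eqref{ode},
\[
k^2w'+(wY)'\ge\frac{k^2w\beta}{y+m}+\frac{k^2m}2-m|Y|-ky,
\]
and $m|Y|+ky\le CLk^{7/4}m$. If $C_0$ is large, the coefficient of $|v|^2$ in \eqref{carl} is therefore at least $k^2\big(m/4+w\beta/(y+m)\big)$. Define
\[
\sigma_2=\frac{w+1/k}{y+m},\qquad\sigma_1=m+\beta\sigma_2.
\]
By the last bound in \eqref{y2}, this coefficient is at least $ck^2\sigma_1$. Also
\[
|wTv|^2/\sigma_2\le wy|Tv|^2+Cm\big(|\nabla v|^2+k|v|^2\big).
\]
The left hand side of \eqref{carl} is thus at least $c\int(k^2\sigma_1|v|^2+|wTv|^2/\sigma_2)$, and Young's inequality gives
\[
k^2\int\sigma_1|v|^2\le C\int\sigma_2e^{2\phi}|(P-z)U|^2+C|\Im z|\int|v||wTv|.
\]
Here $0\le\phi\le CL^2$ and $|wTv|\le Ce^\phi(|\nabla U|+k|U|)$. This proves \eqref{LR} with
\[
\rho_1=e^\phi\sigma_1^{1/2},\qquad\rho_2=C_1e^\phi\sigma_2^{1/2},
\]
for a large $C_1=C_1(n)$. By \eqref{y1} and \eqref{y2} we have $m\le\sigma_1\le Ck$, $\sigma_1\le Ck^2\sigma_2$, $\sigma_2\le2/m$ and $|\sigma_j'|\le9k\sigma_j$. Together with $\beta\sigma_2\le\sigma_1$, these give the remaining assertions, after increasing $C_1$ if necessary.
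\end{proof}

\section{The shift to $H^{-1}$}\label{sec:shift}

In this section $K\ge40N$ is a parameter. We call a positive, locally Lipschitz radial function $\rho$ \emph{slow} if $|\rho'|\le K\rho/4$. For $u\in H^1$ and $F\in H^{-1}$ define the possibly infinite quantities
\begin{gather*}
\norm{u}_{1,\rho}^2=\norm{\rho\nabla u}^2+K^2\norm{\rho u}^2,\\
\norm{F}_{-1,\rho}=\sup\{|\br{F,\psi}|:\psi\in C_c^\infty,\ \norm{\psi}_{1,1/\rho}\le1\}.
\end{gather*}
By truncation and mollification, $|\br{F,\psi}|\le\norm{F}_{-1,\rho}\norm{\psi}_{1,1/\rho}$ for $\psi\in H^1$. Clearly
\begin{equation}\label{dual}
\norm{\p^\alpha f}_{-1,\rho}\le K^{|\alpha|-1}\norm{\rho f},\qquad|\alpha|\le1.
\end{equation}
Let $E=(P+K^2)^{-1}:H^{-1}\to H^1$. The following bound of Agmon type plays the role of \cite[Lemma 3.2]{Vo}.

\begin{Lemma}\label{ell}
If $\rho$ is slow, then $\norm{EF}_{1,\rho}\le3\norm{F}_{-1,\rho}$.
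\end{Lemma}

\begin{proof}
Replacing $\rho$ by $\min(\rho,j)$ and letting $j\to\infty$, we may assume that $\rho$ is bounded. For $U=EF$ we have
\begin{align*}
\Re\br{F,\rho^2U}&\ge\norm{U}_{1,\rho}^2-(K/2+2N)\norm{\rho U}\norm{\rho\nabla U}-N\norm{\rho U}^2\\
&\ge\tfrac12\norm{U}_{1,\rho}^2.
\end{align*}
Since $\norm{\rho^2U}_{1,1/\rho}\le\frac32\norm{U}_{1,\rho}$, the claim follows.
\end{proof}

Let $S=H-P$ be the short range part of $H$. In the above norms, $S$ is controlled by averages of the majorants at scale $1/K$. For $r\in\mR$ put $b=(Kb_1+b_2^2)^{1/2}$, where
\begin{align*}
b_1(r)&=\int_0^\infty e^{-K|r-s|/40}(W^S)^\sharp(s)^2\,ds,\\
b_2(r)&=\int_0^\infty e^{-K|r-s|/40}(V^S)^\sharp(s)\,ds.
\end{align*}

\begin{Lemma}\label{Slemma}
We have $|(b^2)'|\le Kb^2/20$,
\begin{equation}\label{b}
b^2\le C(KM^2+N^2)m^2,\qquad\int_r^{r+1}b^2\le C(M^2+N^2/K)m(r)^2,
\end{equation}
and $\sup b^2=o(K)$ as $K\to\infty$. If $\rho$ is slow, then
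\begin{equation}\label{S}
\norm{Su}_{-1,\rho}\le CK^{-1}\norm{u}_{1,b\rho},\qquad u\in H^1.
\end{equation}
\end{Lemma}

\begin{proof}
The first claim follows by differentiating the kernel. Splitting the integrals into unit intervals and using \eqref{short} and \eqref{m}, we get $b_1\le CM^2m^2$ and $b_2\le CNm$. Since
\[
\int_r^{r+1}e^{-K|t-s|/40}\,dt\le CK^{-1}e^{-|r-s|},
\]
the integrals of $b_1$ and $b_2$ over $[r,r+1]$ obey the same bounds with an extra factor $1/K$. This gives \eqref{b}. Also $\sup b_1\to0$ as $K\to\infty$, because $(W^S)^\sharp\in L^2(0,\infty)$.

To prove \eqref{S}, let $I_j=[j/K,(j+1)/K)$ for $j\ge0$, and write
\[
[u]_j^2=\int_{|x|\in I_j\cup I_{j+1}}\big(|\nabla u|^2+K^2|u|^2\big).
\]
For $r<s$ one has
\[
\int_{|x|=r}|u|^2\le\int_{|x|=s}|u|^2+2\int_{r<|x|<s}|u||\nabla u|.
\]
Averaging over $s\in I_{j+1}$ gives $\int_{|x|=r}|u|^2\le2K^{-1}[u]_j^2$ for $r\in I_j$. By the definition of $b$,
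\[
K^{1/2}\norm{(W^S)^\sharp}_{L^2(I_j)}+\norm{(V^S)^\sharp}_{L^1(I_j)}\le Cb(j/K).
\]
The Cauchy--Schwarz inequality now yields
\[
\int_{|x|\in I_j}\Big[|W^S|\big(|u||\nabla\psi|+|\nabla u||\psi|\big)+|V^S||u||\psi|\Big]\le CK^{-1}b(j/K)[u]_j[\psi]_j.
\]
Both $b$ and $\rho$ vary by a bounded factor on $I_j\cup I_{j+1}$. Summing over $j$, we get $|\br{Su,\psi}|\le CK^{-1}\norm{u}_{1,b\rho}\norm{\psi}_{1,1/\rho}$.
\end{proof}

Taking $\rho=1$ and $K\to\infty$, we see that $S$ has relative form bound zero with respect to $-\Delta$. So does the long range part. By the KLMN theorem \cite[Theorem X.17]{RS}, $H$ is self-adjoint with form domain $H^1$.

\section{Adding the short range potentials}\label{sec:high}

The following criterion will be used for both Theorem \ref{thm1} and Theorem \ref{thm2}.

\begin{Proposition}\label{absorb}
There is $\eps_0>0$ with the following property. Let $K\ge40N$, $|z|\le K^2$, $z\notin\mR$ and $\Theta>0$. Let $\rho_1,\rho_2$ be slow, with $\rho_1$ bounded, $\rho_1\le K\rho_2$ and $b\rho_2\le\eps_0\rho_1$. Suppose that for all $U\in\mathcal D(P)$,
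\begin{equation}\label{hyp}
K^2\norm{\rho_1U}^2\le\norm{\rho_2(P-z)U}^2+\Theta|\Im z|\norm{U}\big(\norm{\nabla U}+K\norm{U}\big).
\end{equation}
Then for all $F\in H^{-1}$,
\[
\norm{R(z)F}_{1,\rho_1}\le CK\big(\norm{F}_{-1,\rho_2}+\Theta\norm{F}_{-1,1/\rho_1}\big).
\]
\end{Proposition}

\begin{proof}
Let $u=R(z)F\in H^1$, and note that $\norm{u}_{1,\rho_1}<\infty$. Following \cite{Vo}, write $u=U+u_0$ with
\[
U=(K^2+z)Eu,\qquad u_0=E(P-z)u=E(F-Su).
\]
Then $U\in\mathcal D(P)$ and $(P-z)U=(K^2+z)u_0$. By Lemma \ref{ell} and \eqref{dual}, $\norm{U}_{1,\rho}\le6K\norm{\rho u}$ for each slow $\rho$. We use this with $\rho=\rho_1$, then apply \eqref{hyp}, and use it again with $\rho=1$. This gives
\begin{align*}
\norm{u}_{1,\rho_1}&\le7\norm{u_0}_{1,\rho_1}+6K\norm{\rho_1U}\\
&\le CK\norm{u_0}_{1,\rho_2}+C(\Theta K|\Im z|)^{1/2}\norm{u}.
\end{align*}
By Lemmas \ref{ell} and \ref{Slemma},
\[
K\norm{u_0}_{1,\rho_2}\le3K\norm{F}_{-1,\rho_2}+C\eps_0\norm{u}_{1,\rho_1}.
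\]
Since $H$ is symmetric,
\[
|\Im z|\norm{u}^2\le|\br{F,u}|\le\norm{F}_{-1,1/\rho_1}\norm{u}_{1,\rho_1}.
\]
The result follows from Young's inequality if $\eps_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $k=\lambda^{1/2}$, $K=40k$ and $\beta=(C_1b/\eps_0)^2$. Since $K\ge N^2$, Lemma \ref{Slemma} shows that \eqref{beta} holds with $L=CM$. The assumption on $\lambda$ gives $k\ge C_0(L^4+N^2)$. The weights from Proposition \ref{longest} then satisfy the hypotheses of Proposition \ref{absorb}, with $\Theta=e^{CM^2}$. Taking $F=\p^{\alpha_2}f$ and using \eqref{rho} and \eqref{dual}, we obtain
\begin{equation}\label{weighted}
\norm{m^{1/2}\p^{\alpha_1}R(z)\p^{\alpha_2}f}\le e^{CM^2}k^{|\alpha_1|+|\alpha_2|-1}\norm{m^{-1/2}f}.
\end{equation}

The constants do not depend on $\mu$, and this yields the endpoint estimate. For $\norm{f}_B=1$ put
\[
\mu_f=\sum_{j\ge0}2^{-j/2}\norm{f}_{L^2(X_j)}1_{[0,2^j)}.
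\]
This function is nonincreasing, with $\mu_f\le1$, $\int_0^\infty\mu_f=1$ and $\int_{\{f\ne0\}}|f|^2/\mu_f\le1$. Given $\norm{f}_B=\norm{g}_B=1$, conditions \eqref{long}--\eqref{short} remain true with $(\mu+\mu_f+\mu_g)/3$, $3M$, $3N$ in place of $\mu$, $M$, $N$. For the corresponding $m$ we have $\norm{m^{-1/2}f}+\norm{m^{-1/2}g}\le C$. Hence \eqref{weighted} gives
\[
|(\p^{\alpha_1}R(z)\p^{\alpha_2}f,g)|\le e^{CM^2}k^{|\alpha_1|+|\alpha_2|-1}.
\]
Taking the supremum over $g$ proves \eqref{main}.
\end{proof}

\section{The estimate at all positive energies}\label{sec:all}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{thm1} we may restrict $\lambda$ to a compact interval $[\lambda_1,\lambda_2]$. It is enough to prove \eqref{weighted} with a constant independent of $z$, which may depend on $m$. Indeed, the last step of the previous proof then shows that $\sup_z|(\p^{\alpha_1}R(z)\p^{\alpha_2}f,g)|<\infty$ for all $f,g\in B$, and the uniform boundedness principle applies.

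We use two large parameters, choosing first $\tau$ and then $r_0$. Let $K=40\tau$, with $\tau\ge N+\lambda_2$. Define $y$ and $w$ by
\begin{gather*}
y(r)=\tau\,\zeta\Big(\frac{\log r}{\log r_0}\Big),\qquad w(r)=\int_0^r\frac{m(\vartheta(s))}{m(r_0)}\,ds,\\
\vartheta(r)=r_0+\int_0^r\big(1-\zeta(s-r_0)\big)\,ds.
\end{gather*}
Then $y=\tau$ for $r\le\sqrt{r_0}$, and $y=0$ for $r\ge r_0$. The function $w$ is a multiplier with $|w''|\le w'\le1$, and $w=r$ for $r\le r_0$. For $r\ge r_0$ we have $m\le m(r_0)w'\le2m$. Thus $wm/w'$ equals $rm(r)$ for $r\le r_0$, and is at most $r_0m(r_0)+2\int_{r_0}^\infty m$ for $r\ge r_0$. Since $m$ is monotone and integrable, $rm(r)\to0$ at infinity. Consequently
\begin{equation}\label{small}
\sup_{r\ge\sqrt{r_0}}wm/w'\to0\qquad\text{as }r_0\to\infty.
\end{equation}

We claim that
\begin{equation}\label{pos}
\lambda w'+(wY)'-\mathcal E\ge\tfrac12w'(\lambda_1+y^2).
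\end{equation}
For $r\le\sqrt{r_0}$ we have $(wY)'=\tau^2$. There $\mathcal E\le C(V,W)\tau$, because $r\mu\le1$ and $ra^2$ is bounded. So \eqref{pos} holds in this region for large $\tau$, whatever $r_0$ is. For $r\ge\sqrt{r_0}$, using $w=r$ on the support of $y$, we get
\[
(wY)'=y^2-y'+2ryy'-ry''\ge w'\big(y^2-C\tau^2/\log r_0\big).
\]
In this region $\mathcal E/w'\to0$ uniformly as $r_0\to\infty$ with $\tau$ fixed. For the terms $w'|V^L|$ and $2wya^2\le2w'\tau ra^2$, this follows from the hypotheses of the theorem. For the other terms it follows from \eqref{long}, \eqref{lap}, \eqref{m} and \eqref{small}. This proves \eqref{pos}.

Next, we have
\[
\frac{w'(1+y)}{(1+w)^2}|wTv|^2\le wy|Tv|^2+Cw'\big(|\nabla v|^2+|v|^2\big).
\]
Hence \eqref{carl}, \eqref{pos} and Young's inequality give \eqref{hyp} with
\[
\rho_1=K^{-1}e^\phi(w')^{1/2}(1+y),\qquad\rho_2=\frac{C_2e^\phi(1+w)}{(w'(1+y))^{1/2}}.
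\]
Here $C_2\ge1$ depends only on $n$ and $\lambda_1$, and $\Theta$ is independent of $z$. For large $r_0$ both weights are slow, $\rho_1$ is bounded, and $\rho_1\le K\rho_2$. It remains to check that
\[
\frac{b\rho_2}{\rho_1}=\frac{C_2Kb(1+w)}{w'(1+y)^{3/2}}\le\eps_0.
\]
For $r\le\sqrt{r_0}$ the quotient is at most $CC_2(1+r)K^{-1/2}b$. By Lemma \ref{Slemma}, $K^{-1/2}b$ tends to zero uniformly as $K\to\infty$ and is bounded by $C(M+N)m$. Since $(1+r)m\to0$ at infinity, the quotient is at most $\eps_0$ once $\tau$ is large, independently of $r_0$. Fix such a $\tau$. For $r\ge\sqrt{r_0}$ the quotient is at most a constant, independent of $r_0$, times $wm/w'$. By \eqref{small}, this is at most $\eps_0$ for large $r_0$.

Proposition \ref{absorb} now applies. With $\tau$ and $r_0$ fixed, $\rho_1$ is comparable to $m^{1/2}$ and $\rho_2$ to $m^{-1/2}$, which gives the required form of \eqref{weighted}.
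\end{proof}

\begin{Remark}\label{gauge}
Suppose that $|W^L|+\br{x}|\nabla W^L|\le C\br{x}^{-\sigma}$ with $0<\sigma<1$, as in \cite{MPS}. Let $\chi(x)=\int_0^1x\cdot W^L(tx)\,dt$ and $\widetilde W=W^L-\nabla\chi$. Then
\[
r\widetilde W_j(r\omega)=\sum_l\int_0^rs\,\omega_l(\p_lW^L_j-\p_jW^L_l)(s\omega)\,ds,
\]
so $\hat x\cdot\widetilde W=0$ and $|\widetilde W|+\br{x}|\p_r\widetilde W|=O(\br{x}^{-\sigma})$. The operator $e^{i\chi}He^{-i\chi}$ has magnetic potential $\widetilde W+W^S$ and electric potential
\[
\big(V^L+|\widetilde W|^2-|W^L|^2\big)+\big(V^S-2\nabla\chi\cdot W^S\big).
\]
These satisfy \eqref{long}--\eqref{short} with new $\mu,M,N$. Since $\nabla\chi$ is bounded, Theorem \ref{thm2} holds for such $W^L$ without the condition on $a$.
\end{Remark}

\section{The counterexamples}\label{sec:sharp}

Let $Z=(-x_2,x_1,0,\dots,0)$. We use divergence free potentials $W=\Omega(r)Z$, for which $H=-\Delta+2\Omega\,Z\cdot D$. For a positive integer $l$ put $\lambda_l=(l+\frac{n-2}2)^2-\frac14$. All three parts of Theorem \ref{thm3} come from one family of quasimodes.

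\begin{Lemma}\label{quasi}
For $Q\ge1$ there are $A_Q>0$ and $\eta_Q\in(0,1)$ with the following property. If $0<\eta\le\eta_Q$ and $l\ge\eta^{-4}$, there are a real radial function $\Omega$ and a function $u\ne0$, both smooth and compactly supported in $\{1+\eta^2<|x|<1+\eta\}$, such that
\[
|\Omega(r)|\le A_Q|r-1|^{-1/2},\qquad\norm{(H-\lambda_l)u}\le\eta^Q\lambda_l^{1/2}\norm{u}.
\]
\end{Lemma}

\begin{proof}
Let $k=\lambda_l^{1/2}$, $d=r-1\in(\eta^2,\eta)$ and $p=(1-r^{-2})^{1/2}$. Then $k$ is comparable to $l$, $p$ is comparable to $d^{1/2}$, and $kd^{3/2}\ge1/(2\eta)$. For $u=r^{-(n-1)/2}\psi(r)(\omega_1+i\omega_2)^l$, the operator $H-\lambda_l$ acts on $\psi\in L^2(dr)$ as
\begin{equation}\label{radial}
-\p_r^2-k^2p^2+2l\Omega.
\end{equation}
The function $s=p^{-1/2}\sin(k\int_1^rp)$ solves $s''+k^2p^2s=qs$, where $q=p^{1/2}(p^{-1/2})''=O(d^{-2})$. Moreover, for small $\eta$,
\begin{equation}\label{s}
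|s|\le Cd^{-1/4},\qquad|s'|\le Ckd^{1/4},\qquad\int_{1+d}^{1+2d}s^2\ge cd^{1/2}.
\end{equation}
The last bound holds because on $[1+d,1+2d]$ the phase has derivative comparable to $kd^{1/2}$ and increases by at least $c/\eta$.

Define $t\in(-1/2,1/2)$ by $d=\eta^{3/2+t}$. Fix a smooth odd nondecreasing function $\kappa$ with $\kappa=0$ on $[0,0.1]$ and $\kappa=1$ on $[0.2,\infty)$. For $\Gamma\ge1$ put
\[
\gamma(r)=\Gamma d^{-1/2}\kappa(t),\qquad g(r)=\int_{1+\eta^{3/2}}^r\gamma s^2.
\]
Differentiation shows that $e^gs$ is annihilated by \eqref{radial} when $\Omega$ equals
\[
\Omega_0=\frac1{2l}\big(q+4\gamma ss'+\gamma's^2+\gamma^2s^4\big).
\]
By \eqref{s}, $|\Omega_0|\le C(\Gamma d^{-1/2}+\Gamma^2k^{-1}d^{-2})\le C\Gamma^2d^{-1/2}$.

The function $g$ vanishes for $|t|\le0.1$ and is nonincreasing in $|t|$ on either side. Each of the two regions $0.2\le\pm t\le0.3$ contains at least $c\log(1/\eta)$ disjoint intervals of the form $(1+d,1+2d)$. By \eqref{s}, $g$ changes by at least $c\Gamma$ across each of them. Hence $e^g\le\eta^{c\Gamma}$ for $|t|\ge0.3$.

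Let $\chi(r)$ be a fixed smooth cutoff in the variable $t$, equal to $1$ for $|t|\le0.3$ and supported in $|t|<0.4$. Put $\psi=\chi e^gs$. Let $\Omega$ be $\Omega_0$ times a cutoff that equals $1$ for $|t|\le0.4$ and is supported in $|t|<1/2$. Since $|\chi'|\le C/d$ and $|\chi''|\le C/d^2$, the operator \eqref{radial} maps $\psi$ to a function of modulus
\[
|2\chi'(e^gs)'+\chi''e^gs|\le C\Gamma kd^{-3/4}\eta^{c\Gamma}\le C\Gamma k\eta^{c\Gamma-2}.
\]
On the other hand, \eqref{s} with $d=\eta^{3/2}$ gives $\norm{\psi}_{L^2}\ge c\eta$. We finish by choosing $\Gamma$ with $c\Gamma\ge Q+4$ and then taking $\eta_Q$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that $0\ne u\in\mathcal D(H)$ is supported in $\{|x|<3\}$ and that $\norm{(H-\lambda)u}\le\theta\lambda^{1/2}\norm{u}$. Writing $u=R(\lambda+i\eps)(H-\lambda-i\eps)u$ and letting $\eps\to0$, we get $\mathcal N(\lambda)\ge1/\theta$. We use this in each part.

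(a) Apply Lemma \ref{quasi} with $8Q+1$ in place of $Q$, with a sequence $\eta_{j+1}=\eta_j^2$ and with $l_j=\lceil\eta_j^{-4}\rceil$. The resulting functions $\Omega_j$ live on disjoint shells. Let $\Omega=\sum_j\Omega_j$. Then $W=\Omega Z$ satisfies the stated bound, and $\Omega\in L^1(1,2)$. For $u\in C_c^\infty$ the divergence theorem gives
\[
\Big|\int_{|x|=r}\bar u\,Z\cdot Du\Big|=r\Big|\int_{|x|<r}(\p_1\bar u\,\p_2u-\p_2\bar u\,\p_1u)\Big|\le r\norm{\nabla u}^2.
\]
Split $\Omega$ into a bounded part and a part that is small in $L^1$. This shows that the magnetic term has relative form bound zero, so $H$ is self-adjoint with form domain $H^1$. Finally, $\lambda_{l_j}\le C\eta_j^{-8}$ and $\mathcal N(\lambda_{l_j})\ge\eta_j^{-8Q-1}$.

(b) Lemma \ref{quasi} with $Q=1$ gives, for every $l\ge\eta^{-4}$, a potential with
\[
\norm{W^\sharp}_{L^2}^2\le4A_1^2\log(1/\eta),\qquad\mathcal N(\lambda_l)\ge1/\eta.
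\]
Take $\eta=\exp(-M^2/(4A_1^2))$.

(c) Write $x=(x',x'')\in\mR^2\times\mR^{n-2}$, and fix a small $\eta\le1/(2Q)$. Choose disjoint open balls $O_j$ in the unit ball of $\mR^{n-2}$, and functions $\chi_j\in C_c^\infty(O_j)$ of unit $L^2$ norm. Apply Lemma \ref{quasi} in dimension two, with exponent $1$ and with $l_j\to\infty$ so large that $\norm{\Delta\chi_j}_{L^2}\le\eta\lambda_{l_j}^{1/2}$. This gives potentials $W_j(x')$ with $|W_j|\le2A_1/\eta$, and quasimodes $u_j(x')$. The potential
\[
W(x)=\sum_j1_{O_j}(x'')\,(W_j(x'),0)
\]
is bounded, compactly supported and divergence free. The function $u=u_j(x')\chi_j(x'')$ satisfies $\norm{(H-\lambda_{l_j})u}\le2\eta\lambda_{l_j}^{1/2}\norm{u}$. Hence $\mathcal N(\lambda_{l_j})\ge Q$ for all $j$.
\end{proof}

\begin{thebibliography}{LSV26}

\bibitem[Ag75]{Ag} S. Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{2} (1975), 151--218.

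\bibitem[AH76]{AH} S. Agmon and L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. \textbf{30} (1976), 1--38.

\bibitem[ABG96]{ABG} W. O. Amrein, A. Boutet de Monvel and V. Georgescu, \emph{$C_0$-groups, commutator methods and spectral theory of $N$-body Hamiltonians}, Birkh\"auser, 1996.

\bibitem[BRV97]{BRV} J. A. Barcel\'o, A. Ruiz and L. Vega, \emph{Weighted estimates for the Helmholtz equation and some applications}, J. Funct. Anal. \textbf{150} (1997), 356--382.

\bibitem[BVZ12]{BVZ} J. A. Barcel\'o, L. Vega and M. Zubeldia, \emph{The forward problem for the electromagnetic Helmholtz equation with critical singularities}, arXiv:1211.1030.

\bibitem[CCV11]{CCV} F. Cardoso, C. Cuevas and G. Vodev, \emph{High frequency resolvent estimates for perturbations by large long-range magnetic potentials and applications to dispersive estimates}, arXiv:1111.4839.

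\bibitem[DA17]{Da} P. D'Ancona, \emph{On large potential perturbations of the Schr\"odinger, wave and Klein--Gordon equations}, arXiv:1706.04840.

\bibitem[DdH16]{DdH} K. Datchev and M. V. de Hoop, \emph{Iterative reconstruction of the wavespeed for the wave equation with bounded frequency boundary data}, Inverse Problems \textbf{32} (2016), 025008.

\bibitem[DH06]{DH} C. De Coster and P. Habets, \emph{Two-point boundary value problems: lower and upper solutions}, Elsevier, 2006.

\bibitem[EGS09]{EGS} M. B. Erdo\u{g}an, M. Goldberg and W. Schlag, \emph{Strichartz and smoothing estimates for Schr\"odinger operators with almost critical magnetic potentials in three and higher dimensions}, Forum Math. \textbf{21} (2009), 687--722.

\bibitem[Go08]{Go} M. Goldberg, \emph{Strichartz estimates for Schr\"odinger operators with a non-smooth magnetic potential}, arXiv:0804.0034.

\bibitem[IS06]{IS} A. D. Ionescu and W. Schlag, \emph{Agmon--Kato--Kuroda theorems for a large class of perturbations}, Duke Math. J. \textbf{131} (2006), 397--440.

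\bibitem[LS24]{LS} A. Larra\'in-Hubach and J. Shapiro, \emph{Semiclassical estimates for the magnetic Schr\"odinger operator on the line}, arXiv:2408.11222.

\bibitem[LSV25]{LSV1} A. Larra\'in-Hubach, J. Shapiro and G. Vodev, \emph{Exponential local energy decay of solutions to the wave equation with $L^\infty$ electric and magnetic potentials}, arXiv:2506.07058.

\bibitem[LSV26]{LSV2} A. Larra\'in-Hubach, J. Shapiro and G. Vodev, \emph{Resolvent estimates for the Schr\"odinger operator with $L^\infty$ electric and magnetic potentials and applications to the local energy decay}, arXiv:2604.09936.

\bibitem[MPS20]{MPS} C. J. Mero\~no, L. Potenciano-Machado and M. Salo, \emph{Resolvent estimates for the magnetic Schr\"odinger operator in dimensions $\ge2$}, Rev. Mat. Complut. \textbf{33} (2020), 619--641.

\bibitem[vNW29]{vNW} J. von Neumann and E. Wigner, \emph{\"Uber merkw\"urdige diskrete Eigenwerte}, Phys. Z. \textbf{30} (1929), 465--467.

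\bibitem[RS75]{RS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics II}, Academic Press, 1975.

\bibitem[RT15]{RT} I. Rodnianski and T. Tao, \emph{Effective limiting absorption principles, and applications}, Comm. Math. Phys. \textbf{333} (2015), 1--95.

\bibitem[Sh16]{Sh} J. Shapiro, \emph{Semiclassical resolvent bounds in dimension two}, arXiv:1604.03852.

\bibitem[Vo14]{Vo} G. Vodev, \emph{Resolvent estimates for the magnetic Schr\"odinger operator}, Anal. PDE \textbf{7} (2014), 1639--1648.

\end{thebibliography}

\end{document}
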